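\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\low}{low}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Polytopal realizations of painted tree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A painted tree is a forest grafted on the leaves of a base tree. Four kinds of forests and three kinds of bases give twelve families of posets of painted trees. Eight of them are known to be face posets of convex polytopes, including the multiplihedra, the composihedra and the stellohedra. L.~Berry, S.~Forcey, M.~Ronco and P.~Showers conjectured the same for the other four.

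We settle this conjecture. It holds for weakly ordered forests on plane trees. For the three families built from forests of weakly ordered trees, it holds up to dimension~$3$ and fails in every higher dimension. Both answers come from one classification. We attach a poset to any two graphs on the same vertex set, and prove that it is polytopal as soon as it is a lattice. We characterize the pairs of graphs for which this happens, and describe the polytope by explicit inequalities.

\medskip
\noindent
\textsc{keywords.} Painted trees $\cdot$ multiplihedra $\cdot$ braid fan $\cdot$ polytopal realizations $\cdot$ cographs.

\medskip
\noindent
\textsc{MSC classes.} 52B11, 52B12, 06A07, 05C05.
\end{abstract}

\maketitle

\section{Introduction}

\para{Painted trees}
A \defn{painted tree} is a rooted plane tree cut by a paint line into a painted \defn{base}, which contains the root, and an unpainted \defn{forest}. Such trees label the faces of the multiplihedra, which go back to J.~Stasheff's study of maps between homotopy associative spaces~\cite{Stasheff}. One obtains variants by remembering more or less information on each side of the paint line. A tree may be collapsed to a corolla, kept as a plane tree, or enriched with a weak order on its nodes. In a forest, one may order each tree separately or all nodes together. This gives three kinds of bases and four kinds of forests. Building on the compositions of coalgebras of S.~Forcey, A.~Lauve and F.~Sottile~\cite{ForceyLauveSottile}, L.~Berry, S.~Forcey, M.~Ronco and P.~Showers~\cite{BFRS} equipped each of the resulting twelve families with a coalgebra structure and a partial order.

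\para{Known realizations}
Eight of these families consist of face posets of convex polytopes. Besides the cubes and the associahedra, they are the multiplihedra and composihedra, realized by S.~Forcey~\cite{Forcey-multiplihedra, Forcey-composihedra}, and four families identified in~\cite{BFRS} with permutahedra, stellohedra (twice) and pterahedra. The other four are conjectured in~\cite[Table~1]{BFRS} to be polytopal as well. They are
\begin{itemize}
\item weakly ordered forests on plane trees, and
\item forests of weakly ordered trees on corollas, on plane trees, and on weakly ordered trees.
\end{itemize}

Multiplihedra have been generalized to graphs by S.~Devadoss and S.~Forcey~\cite{DevadossForcey}. They are also special cases of the liftings of F.~Ardila and J.~Doker~\cite{ArdilaDoker} and of the shuffles of F.~Chapoton and V.~Pilaud~\cite{ChapotonPilaud}. These two operations produce generalized permutahedra~\cite{Postnikov, PostnikovReinerWilliams}, whose normal fans coarsen the braid fan. Forests of weakly ordered trees behave differently. When a node rises to the paint line, two trees merge and their nodes suddenly become comparable. The natural cones of these painted trees therefore do not meet face to face.

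\para{Painted posets of pairs of graphs}
Our first result decides the four open cases. Trees with $n+1$ leaves correspond to dimension~$n$.

\begin{theorem}
\label{theo:trees}
Consider painted trees with $n+1$ leaves.
\begin{enumerate}[(i)]
\item The poset of weakly ordered forests on plane trees is the face poset of a polytope for all~$n$.
\item For each of the three kinds of bases, the poset of forests of weakly ordered trees is the face poset of a polytope if and only if~$n \le 3$.
\end{enumerate}
\end{theorem}

To treat all cases at once, we define a \defn{painted poset}~$\PP(G,H)$ for any two graphs~$G$ and~$H$ on the same vertex set~$V$. The graph~$G$ governs the forest and the graph~$H$ governs the base. Taking each of them to be edgeless, a path, or complete gives nine of the twelve families, including the four open ones. For two non-adjacent vertices~$a,b$ of~$G$, let~$S_{ab}$ be the set of their common neighbors in~$G$, and let~$R_{ab} := V \ssm (S_{ab} \cup \{a,b\})$.

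\begin{theorem}
\label{theo:main}
The following are equivalent for two graphs~$G,H$ on~$V$:
\begin{enumerate}[(i)]
\item $\PP(G,H)$ is the poset of non-empty faces of a convex polytope;
\item $\PP(G,H)$ becomes a lattice when a bottom element is added;
\item $G$ has no induced path on four vertices, and for any two non-adjacent vertices~$a,b$ of~$G$, no connected component of~$H$ meets both~$S_{ab}$ and~$R_{ab}$.
\end{enumerate}
\end{theorem}

The obstruction (ii)~$\Rightarrow$~(iii) is elementary. The construction (iii)~$\Rightarrow$~(i) moves each positive ray~$\one_U$ of the braid fan slightly towards the common neighbors of the non-adjacent pairs in~$U$. On the deformed fan we exhibit a convex function which is flat across exactly those walls that the painted poset forgets. We check this one wall at a time, as F.~Chapoton, S.~Fomin and A.~Zelevinsky did for generalized associahedra~\cite{ChapotonFominZelevinsky}. In a related setting, S.~Backman, N.~Bottman and D.~Poliakova~\cite{BackmanBottmanPoliakova} also modify a natural fan in order to realize higher-categorical associahedra.

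\para{Overview}
Section~\ref{sec:preliminaries} recalls the convexity criterion that we need and encodes painted trees by height vectors. Section~\ref{sec:painted} introduces painted posets and states the obstruction and the realization. Section~\ref{sec:examples} specializes them to particular graphs and derives Theorem~\ref{theo:trees}. Section~\ref{sec:further} describes what remains true in the non-polytopal cases. The proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Fans and support functions}

Consider a complete simplicial fan in~$\R^n$ and a continuous function~$f$ which agrees with a linear form~$\langle y_C, \cdot \rangle$ on each maximal cone~$C$. If two maximal cones~$C, C'$ share a wall, then~$f - \langle y_C, \cdot \rangle$ has constant sign in the interior of~$C'$. We say that~$f$ is \defn{folded} across this wall if the sign is positive, and \defn{flat} if it is zero. These notions are symmetric in~$C$ and~$C'$. The following criterion is standard, see for instance~\cite[Section~6.1]{CoxLittleSchenck}.

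\begin{proposition}
\label{prop:walls}
If~$f$ is folded or flat across every wall, then it is convex. It is the support function of the polytope
\[
\conv \{ y_C \} = \{ y \mid \langle y, r \rangle \le f(r) \text{ for all generators~$r$ of rays of the fan} \}.
\]
Each~$y_C$ is a vertex of this polytope. Its outer normal cone is the union of the maximal cones that can be reached from~$C$ by crossing flat walls only.
\end{proposition}

Both the convexity of~$f$ and the last assertion are obtained by restricting~$f$ to segments that avoid all cones of codimension two.

Let~$V$ be a set of size~$n \ge 1$ not containing the symbol~$0$. We write~$(e_v)_{v \in V}$ for the standard basis of~$\R^V$, and set~$\one_U := \sum_{u \in U} e_u$ and~$y(U) := \sum_{u \in U} y_u$. For~$x \in \R^V$ we always put~$x_0 := 0$. The \defn{braid fan} is the complete simplicial fan cut out by the hyperplanes~$x_u = x_v$ for distinct~$u, v \in V \cup \{0\}$. A vector is \defn{generic} if it lies on none of them. The maximal cones, or \defn{chambers}, correspond to the linear orders on~$V \cup \{0\}$, and crossing a wall exchanges two consecutive elements. The rays are generated by the vectors~$\pm \one_U$ for non-empty~$U \subseteq V$.

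\subsection{Painted trees as height vectors}
\label{subsec:heights}

A rooted plane tree with $n+1$ leaves has $n$ \defn{gaps} between consecutive leaves, and each gap belongs to the node where these two leaves meet. Draw the tree with its root at the bottom and the paint line at height~$0$, and let~$x_i$ be the height of the node of the $i$th gap. Every vector~$x \in \R^n$ arises from exactly one such drawing: the gaps where~$x$ is minimal belong to the lowest node, and the intervals between them are treated recursively.

A node is \defn{painted}, \defn{half-painted} or \defn{unpainted} according as its height is negative, zero or positive. The painted nodes form the base. The gaps of the tree grafted on a leaf of the base form a maximal interval on which~$x \ge 0$. As in~\cite[Section~2.2]{BFRS}, when weak orders are involved, everything above a half-painted node counts as a single tree.

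A painted tree is what remains of a drawing when we keep only the signs of the heights and the following data. For the base, we keep
\begin{itemize}
\item nothing more (\defn{corolla}),
\item the shape of the base (\defn{plane tree}), or
\item all comparisons between negative heights (\defn{weakly ordered tree}).
\end{itemize}
For the forest, we keep
\begin{itemize}
\item nothing more (\defn{forest of corollas}),
\item the shapes of the trees (\defn{forest of plane trees}),
\item all comparisons between heights within each tree (\defn{forest of weakly ordered trees}), or
\item all comparisons between positive heights (\defn{weakly ordered forest}).
\end{itemize}

Each family is ordered by growth: one moves down by growing internal edges and then forgetting the data that the family does not keep. We use this order in the following form. We have~$s \le t$ if and only if a drawing of~$t$ has arbitrarily small perturbations which are drawings of~$s$. Such perturbations may split nodes, break ties between heights, and move nodes off the paint line. The top element is the half-painted corolla~$x = 0$.

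\section{Painted posets and their polytopes}
\label{sec:painted}

We now fix two simple graphs~$G$ and~$H$ on~$V$. The statements of this section are proved in Section~\ref{sec:proofs}.

\subsection{Painted posets}

A \defn{tube} is a non-empty subset of~$V$ inducing a connected subgraph of~$H$. In particular, singletons and connected components of~$H$ are tubes. For~$x \in \R^V$ and a tube~$t$, let~$\low_t(x)$ be the set of elements of~$t \cup \{0\}$ at which~$x$ attains its minimum over~$t \cup \{0\}$. The \defn{blocks} of~$x$ are the connected components of the subgraph of~$G$ induced by~$\{v \in V \mid x_v \ge 0\}$.

\begin{definition}
\label{def:order}
For~$x, x' \in \R^V$, we write~$x \preceq x'$ if
\begin{enumerate}
\item $\low_t(x) \subseteq \low_t(x')$ for every tube~$t$, and
\item $x_u \le x_v$ implies~$x'_u \le x'_v$ whenever~$u$ and~$v$ lie in the same block of~$x$.
\end{enumerate}
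The vectors~$x$ and~$x'$ have the same \defn{type} if~$x \preceq x'$ and~$x' \preceq x$.
\end{definition}

For~$t = \{v\}$, Condition~(1) says that~$x'_v$ either vanishes or has the same sign as~$x_v$. The type of~$x$ thus records the sets~$\low_t(x)$, hence the signs and the blocks, together with the weak order induced by~$x$ on each block.

\begin{lemma}
\label{lem:order}
Let~$x, x' \in \R^V$.
\begin{enumerate}[(i)]
\item The relation~$\preceq$ is reflexive and transitive.
\item Every vector~$z$ close enough to~$x$ satisfies~$z \preceq x$.
\item If~$x \preceq x'$, then~$x' + \delta x$ has the same type as~$x$ for all~$\delta > 0$.
\item If every generic~$z$ with~$z \preceq x$ satisfies~$z \preceq x'$, then~$x \preceq x'$.
\end{enumerate}
\end{lemma}

\begin{definition}
The \defn{painted poset}~$\PP(G,H)$ is the set of types, ordered by~$\preceq$.
\end{definition}

By Lemma~\ref{lem:order}\,(ii) and~(iii), moving down in~$\PP(G,H)$ amounts to a small perturbation of the heights, as in Section~\ref{subsec:heights}. By the same two statements, the polyhedral cone
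\[
K(x) := \{x' \in \R^V \mid x \preceq x'\}
\]
is the closure of the set of vectors with the same type as~$x$.

\subsection{The obstruction}

We call the pair~$(G,H)$ \defn{admissible} if it satisfies Condition~(iii) of Theorem~\ref{theo:main}. The lattice property needs to be tested on very few pairs of types.

\begin{proposition}
\label{prop:obstruction}
Suppose that for any two non-adjacent vertices~$a,b$ of~$G$, the types of~$e_a + 2e_b$ and~$2e_a + e_b$ have a meet in~$\PP(G,H)$ with a bottom element added. Then~$(G,H)$ is admissible.
\end{proposition}

\subsection{The realization}

For~$U \subseteq V$, let~$\tau(U)$ be the number of tubes that meet~$U$. To each unordered pair~$ab$ of distinct elements of~$V$ we attach a vector and a number:
\[
(d_{ab}, \beta_{ab}) :=
\begin{cases}
(0, 1) & \text{if~$ab$ is an edge of~$G$,} \\
\big( \one_{S_{ab}}, \tau(S_{ab}) \big) & \text{otherwise.}
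\end{cases}
\]

\begin{theorem}
\label{theo:realization}
Let~$(G,H)$ be admissible and let~$\eps > 0$ be small enough. Then~$\PP(G,H)$ is the poset of non-empty faces of the $n$-dimensional polytope~$\Poly_\eps(G,H) \subset \R^V$ defined by the inequalities
\[
-\tau(U) \; \le \; y(U) \; \le \; - \eps \sum_{ab \subseteq U} \big( \beta_{ab} + \langle y, d_{ab} \rangle \big)
\qquad \text{for all non-empty } U \subseteq V.
\]
\end{theorem}

Since the faces of a polytope form a lattice, Proposition~\ref{prop:obstruction} and Theorem~\ref{theo:realization} together prove Theorem~\ref{theo:main}.

When~$G$ is a disjoint union of complete graphs, all vectors~$d_{ab}$ vanish and the braid fan need not be deformed. In this case one can also use a Minkowski sum of simplices, in the manner of~\cite{Postnikov, ArdilaDoker}.

\begin{proposition}
\label{prop:Minkowski}
If~$G$ is a disjoint union of complete graphs, then~$\PP(G,H)$ is the poset of non-empty faces of
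\[
\sum_{ab \text{ edge of } G} \conv\{0, e_a, e_b\} \; + \sum_{t \text{ tube}} \conv \big( \{0\} \cup \{ -e_v \mid v \in t \} \big).
\]
\end{proposition}

\section{Examples for specific graphs}
\label{sec:examples}

\subsection{Edgeless graphs, paths and complete graphs}
\label{subsec:dictionary}

Let~$V = \{1, \dots, n\}$ be the set of gaps. If~$H$ is edgeless, the sets~$\low_t(x)$ record only the signs of~$x$. If~$H$ is complete, they also record all comparisons between negative heights. If~$H$ is the path~$1, 2, \dots, n$, they record the signs and the lowest painted gaps of every interval, which is equivalent to the signs and the shape of the base.

Similarly, the blocks of~$x$ are singletons if~$G$ is edgeless, and there is at most one block if~$G$ is complete. If~$G$ is the path, the blocks are the sets of gaps of the trees of the forest. Hence~$\PP(G,H)$ is the poset of painted trees given by the following table, where the stars mark the four cases of the conjecture.

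\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
& $H$ edgeless & $H$ path & $H$ complete \\
& (corolla) & (plane tree) & (weakly ordered tree) \\
\hline
$G$ edgeless (forest of corollas) & cube & composihedron & stellohedron \\
$G$ path (forest of weakly ordered trees) & $\star$ & $\star$ & $\star$ \\
$G$ complete (weakly ordered forest) & stellohedron & $\star$ & permutahedron
\end{tabular}
\end{center}

\medskip
If~$G$ is complete, then~$(G,H)$ is admissible for any~$H$. This covers the paths on at most two vertices. If~$G$ is the path on three vertices, its only non-adjacent pair is~$13$, and~$R_{13}$ is empty, so~$(G,H)$ is again admissible for any~$H$. If~$G$ is a longer path, then~$(G,H)$ is never admissible. Theorem~\ref{theo:trees} therefore follows from Theorem~\ref{theo:main}.

By Proposition~\ref{prop:Minkowski}, weakly ordered forests on plane trees are realized by
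\[
\sum_{1 \le i < j \le n} \conv\{0, e_i, e_j\} \; + \sum_{1 \le i \le j \le n} \conv\{0, -e_i, -e_{i+1}, \dots, -e_j\}.
\]
A vertex is given by a set of~$k$ painted gaps, a binary tree on them, and a linear order on the other gaps. This polytope thus has~$\sum_{k=0}^n \frac{n!}{(k+1)!} \binom{2k}{k}$ vertices, that is, $2, 6, 23, 106$ for~$n = 1, 2, 3, 4$.

\subsection{The path on three vertices}

Let~$G$ be the path~$1,2,3$ and let~$H$ be edgeless. The cone~$K(1,-1,1)$ is an orthant. Its facet~$x_2 = 0$ is the union of the two cones~$K(1,0,2)$ and~$K(2,0,1)$, so the cones~$K(x)$ do not form a fan. Theorem~\ref{theo:realization} repairs this by creasing that facet. The polytope~$\Poly_\eps(G,H)$ is the part of the cube~$[-1,0]^3$ where
\begin{align*}
y_1 + y_2 & \le -\eps, & y_1 + y_3 & \le -\eps (1 + y_2), \\
y_2 + y_3 & \le -\eps, & y_1 + y_2 + y_3 & \le -\eps (3 + y_2).
\end{align*}
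As for the stellohedron, one vertex of the cube and its three incident edges are cut off. Here the plane that removes the edge~$y_1 = y_3 = 0$ is tilted so as to pass through the endpoint~$(0,-1,0)$, which becomes a vertex of degree~$4$. The polytope has $15$ vertices, $23$ edges and $10$ facets.

\subsection{The path on four vertices}

Let~$G$ be the path~$1,2,3,4$ and let~$H$ be arbitrary. Consider the drawings
\[
s = (1,-1,0,1), \qquad s' = (1,0,-1,1), \qquad p = (1,0,0,2), \qquad q = (2,0,0,1).
\]
In~$p$ and~$q$, a ternary half-painted node carries two unpainted nodes, ordered in the two possible ways. Splitting the ternary node into a painted and a half-painted node separates the unpainted nodes, so their order is forgotten. The two ways to split it give~$s$ and~$s'$. Thus both~$s$ and~$s'$ lie below both~$p$ and~$q$.

A vector~$m$ with~$s, s' \preceq m \preceq p, q$ would satisfy~$m_2 = m_3 = 0$ and~$m_1, m_4 > 0$, so it would have a single block. Then~$m_1 \le m_4$ contradicts~$m \preceq q$, and~$m_4 \le m_1$ contradicts~$m \preceq p$. Geometrically, $p$ and~$q$ would be two distinct polygons with two common edges.

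\begin{remark}
One might try to save the conjecture by regarding the branches above a half-painted node as separate trees. With that convention it fails already for~$n = 3$. The painted tree drawn by~$(1,0,1)$ then has exactly four elements strictly below it, drawn by~$(1,-1,1)$, $(2,1,3)$, $(3,1,2)$ and~$(2,1,2)$. No polytope has exactly four non-empty proper faces.
\end{remark}

\subsection{Arbitrary graphs}

For a general graph~$G$, the three kinds of bases correspond to~$H$ edgeless, $H = G$, and~$H$ complete. Theorem~\ref{theo:main} then reads as follows.

\begin{corollary}
\label{coro:graphs}
The poset~$\PP(G,H)$ is polytopal exactly in the following situations.
\begin{enumerate}[(i)]
\item For~$H$ edgeless: $G$ is a cograph, that is, it has no induced path on four vertices.
\item For~$H = G$: each connected component of~$G$ is a complete graph minus a matching.
\item For~$H$ complete: $G$ is a disjoint union of complete graphs, or a complete graph minus a matching.
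\end{enumerate}
\end{corollary}

\section{Further topics}
\label{sec:further}

Two weaker forms of the conjecture hold for all pairs~$(G,H)$, and in particular for forests of weakly ordered trees in every dimension.

\subsection{Cell decompositions}

The failure of polytopality does not come from the topology of the poset.

\begin{proposition}
\label{prop:sphere}
The poset~$\PP(G,H)$ with its top element removed is opposite to the poset of cells of a regular cell decomposition of the $(n-1)$-sphere.
\end{proposition}

\subsection{Vertices and edges}

The minimal elements of~$\PP(G,H)$ are the types of generic vectors. The \defn{type of a chamber} is the common type of its interior points. Two distinct minimal elements are \defn{neighbors} if they are the types of two chambers that share a wall. The vertices and edges predicted by the conjecture can always be realized, provided that extra edges are allowed.

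\begin{proposition}
\label{prop:skeleton}
There is a polytope whose vertices are in bijection with the minimal elements of~$\PP(G,H)$, in such a way that any two neighbors are joined by an edge.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

\subsection{The order on types (Lemma~\ref{lem:order})}

(i) Reflexivity is clear. If~$x \preceq x'$, then~$x_v \ge 0$ implies~$x'_v \ge 0$, so each block of~$x$ is contained in a block of~$x'$. Transitivity follows.

(ii) If~$z$ is close enough to~$x$, then~$z_u \le z_v$ implies~$x_u \le x_v$ for all~$u, v \in V \cup \{0\}$. This gives both conditions of Definition~\ref{def:order}.

(iii) Since~$\low_t(x) \subseteq \low_t(x')$, we have~$\low_t(x' + \delta x) = \low_t(x)$ for every tube~$t$. In particular, $x' + \delta x$ and~$x$ have the same signs and the same blocks. By Condition~(2), they induce the same weak order on each block.

(iv) Let~$t$ be a tube and~$u \in \low_t(x)$. For small~$\delta > 0$, consider~$x - \delta e_u$ if~$u \ne 0$, and~$x + \delta \one_V$ if~$u = 0$. A much smaller perturbation of this vector is a generic~$z$ with~$\low_t(z) = \{u\}$. We have~$z \preceq x$ by~(ii), hence~$z \preceq x'$, and so~$u \in \low_t(x')$.

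Now let~$u \ne v$ lie in the same block of~$x$, with~$x_u \le x_v$. For small~$\delta > 0$, a generic~$z$ very close to~$x + \delta \one_V + \delta e_v$ has the same blocks as~$x$ and satisfies~$z_u < z_v$. Again~$z \preceq x$, hence~$z \preceq x'$, and so~$x'_u \le x'_v$. \qed

\subsection{The obstruction (Proposition~\ref{prop:obstruction})}

Fix two non-adjacent vertices~$a,b$ of~$G$, and set~$p := e_a + 2e_b$ and~$q := 2e_a + e_b$. A \defn{separator} is a subset of~$V \ssm \{a,b\}$ meeting all paths from~$a$ to~$b$ in~$G$. The neighborhoods~$N(a)$ and~$N(b)$ in~$G$ are separators, and every separator contains~$S_{ab} = N(a) \cap N(b)$. Write~$Z(x) := \{v \in V \mid x_v < 0\}$. We use two observations.

\para{(A) If~$x \preceq p$ and~$x \preceq q$, then~$Z(x)$ is a separator}
Indeed, $x_a$ and~$x_b$ are positive by Condition~(1). If~$a$ and~$b$ were in the same block of~$x$, Condition~(2) would fail for~$q$ when~$x_a \le x_b$, and for~$p$ when~$x_b \le x_a$.

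\para{(B) If~$x_a = x_b = 1$, all other coordinates of~$x$ are non-positive, and~$Z(x)$ is a separator, then~$x \preceq p$ and~$x \preceq q$}
Indeed, $\low_t(p) = \low_t(q) = (t \cup \{0\}) \ssm \{a,b\}$ contains~$\low_t(x)$. Moreover, $a$ and~$b$ lie in different blocks of~$x$. So if~$u \ne v$ lie in the same block and~$x_u \le x_v$, then~$u \notin \{a,b\}$, and~$p_u = q_u = 0$ is at most~$p_v$ and~$q_v$.

\medskip
By~(B), the vectors~$e_a + e_b - \one_{N(a)}$ and~$e_a + e_b - \one_{N(b)}$ are common lower bounds of~$p$ and~$q$. The meet of~$p$ and~$q$ is therefore the type of a vector~$m$ which lies above both of them. This forces~$Z(m) \subseteq N(a) \cap N(b)$. Since~$Z(m)$ is a separator by~(A), we get~$Z(m) = S_{ab}$.

In particular, $S_{ab}$ is a separator. Hence~$a$ and~$b$ are not the endpoints of an induced path on four vertices, since the inner vertices of such a path are not in~$S_{ab}$.

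Finally, suppose that a connected component~$t$ of~$H$ contains vertices~$s \in S_{ab}$ and~$r \in R_{ab}$. By~(B), the vector~$x := e_a + e_b - \one_{S_{ab}} - 2e_r$ is a common lower bound of~$p$ and~$q$, so~$x \preceq m$. Then~$r \in \low_t(x) \subseteq \low_t(m)$, which contradicts~$m_s < 0 \le m_r$. \qed

\subsection{The realization (Theorem~\ref{theo:realization})}
\label{subsec:proofRealization}

We deform the braid fan, define a piecewise linear function on the deformed fan, and determine the walls across which it is folded. Lemma~\ref{lem:order}\,(iv) then identifies all faces.

\para{The fan and the function}
For each pair~$ab \subseteq V$, let~$\mu_{ab}(x) := \max(0, \min(x_a, x_b))$. Set
\[
\Phi(x) := x + \eps \sum_{ab} \mu_{ab}(x) \, d_{ab},
\qquad
h_0(x) := - \sum_{t \text{ tube}} \; \min_{u \in t \cup \{0\}} x_u,
\qquad
h(x) := h_0(x) - \eps \sum_{ab} \beta_{ab} \, \mu_{ab}(x).
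\]
These maps are continuous, and linear on each chamber. For small~$\eps$, the map~$\Phi$ is the sum of the identity and a contraction, so it is a homeomorphism of~$\R^V$. The images under~$\Phi$ of the cones of the braid fan thus form a complete simplicial fan, and~$f := h \circ \Phi^{-1}$ is linear on each of its cones. For a chamber~$C$, let~$y^C$ be the unique vector such that
\begin{equation}
\label{eq:vertex}
h(x) = \langle y^C, \Phi(x) \rangle \qquad \text{for all } x \in C.
\end{equation}

Let~$\nu^C_v$ be the number of tubes~$t$ with~$\low_t(x) = \{v\}$ for~$x$ in the interior of~$C$, so that~$h_0 = -\langle \nu^C, \cdot \rangle$ on~$C$. Then
\begin{equation}
\label{eq:coordinates}
y^C_v = -\nu^C_v + O(\eps) \quad \text{for all } v \in V,
\qquad \text{and} \qquad
y^C_v = -\nu^C_v \quad \text{if~$x_v \le 0$ on~$C$.}
\end{equation}
The estimate holds because~\eqref{eq:vertex} is a linear system whose matrix is the identity up to~$O(\eps)$. For the equality, observe that if~$x_v \le 0$ on~$C$, then the variable~$x_v$ occurs in none of the linear forms~$\mu_{ab}|_C$. It then suffices to compare the coefficients of~$x_v$ in~\eqref{eq:vertex}.

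\begin{lemma}
\label{lem:folds}
Let~$(G,H)$ be admissible, let~$\eps$ be small enough, and let~$C, C'$ be chambers sharing a wall. Then~$f$ is flat across the wall between~$\Phi(C)$ and~$\Phi(C')$ if~$C$ and~$C'$ have the same type, and folded otherwise.
\end{lemma}

\begin{proof}
Let~$a, b \in V \cup \{0\}$ be the two exchanged elements, with~$x_a \le x_b$ on~$C$ and~$x_a \ge x_b$ on~$C'$. The function~$h - \langle y^C, \Phi \rangle$ vanishes on~$C$, so on~$C'$ it equals~$\kappa \cdot (x_a - x_b)$ for some constant~$\kappa$. We must show that~$\kappa = 0$ if the two types agree and~$\kappa > 0$ otherwise.

Let~$k$ be the number of tubes~$t$ for which~$\low_t$ changes across the wall, necessarily from~$\{a\}$ to~$\{b\}$. The function~$h_0$ contributes~$k$ to~$\kappa$. There are three kinds of walls.

\para{(A) One of~$a,b$ is~$0$}
A sign changes, so the types differ. A singleton tube shows that~$k \ge 1$, and~$\kappa = k + O(\eps)$ is positive.

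\para{(B) Both~$x_a$ and~$x_b$ are negative inside~$C$}
The blocks and their orders do not change, so the types differ if and only if~$k > 0$. All functions~$\mu_{uv}$ are linear on~$C \cup C'$, hence~$\kappa = k$.

\para{(C) Both~$x_a$ and~$x_b$ are positive inside~$C$}
Here~$k = 0$, and the types differ if and only if~$a$ and~$b$ lie in the same block. Among the functions~$\mu_{uv}$, only~$\mu_{ab}$ is not linear on~$C \cup C'$. It equals~$x_a$ on~$C$ and~$x_a - (x_a - x_b)$ on~$C'$. Therefore
\[
\kappa = \eps \big( \beta_{ab} + \langle y^C, d_{ab} \rangle \big).
\]
If~$ab$ is an edge of~$G$, then~$a$ and~$b$ lie in the same block and~$\kappa = \eps > 0$. Otherwise, with~$S := S_{ab}$,
\[
\kappa = \eps \big( \tau(S) + y^C(S) \big).
\]
Note that~$\nu^C(S)$ counts the tubes~$t$ with~$\low_t \subseteq S$, and that all these tubes are counted by~$\tau(S)$. We distinguish two cases.

\para{\quad (C.1) Some~$s \in S$ has~$x_s > 0$ inside~$C$}
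Then~$a$ and~$b$ lie in the same block. The tube~$\{s\}$ meets~$S$ and has~$\low_{\{s\}} = \{0\}$, so~$\nu^C(S) \le \tau(S) - 1$. The estimate in~\eqref{eq:coordinates} gives~$\kappa \ge \eps (1 - O(\eps)) > 0$.

\para{\quad (C.2) All~$s \in S$ have~$x_s < 0$ inside~$C$}
This includes the case~$S = \varnothing$. A shortest path from~$a$ to~$b$ within a block would be an induced path of~$G$ avoiding~$S$, so it would have at least four vertices. Admissibility excludes this. Thus~$a$ and~$b$ lie in different blocks, and the two types agree.

By admissibility again, a tube~$t$ that meets~$S$ avoids~$R_{ab}$, so it is contained in~$S \cup \{a,b\}$. The negative coordinates in~$t$ are then exactly those in~$t \cap S$, and hence~$\low_t \subseteq S$. This shows that~$\nu^C(S) = \tau(S)$. The equality in~\eqref{eq:coordinates} applies to all elements of~$S$, so~$y^C(S) = -\tau(S)$ and~$\kappa = 0$.
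\end{proof}

\para{The polytope}
By Lemma~\ref{lem:folds} and Proposition~\ref{prop:walls}, $f$ is the support function of the polytope defined by the inequalities~$\langle y, \Phi(\pm \one_U) \rangle \le h(\pm \one_U)$. Since
\[
\Phi(-\one_U) = -\one_U,
\qquad
h(-\one_U) = \tau(U),
\qquad
\Phi(\one_U) = \one_U + \eps \sum_{ab \subseteq U} d_{ab},
\qquad
h(\one_U) = -\eps \sum_{ab \subseteq U} \beta_{ab},
\]
this polytope is~$\Poly_\eps(G,H)$.

\para{Its faces}
Let~$z$ be generic. The vectors with the same type as~$z$ form an open convex set, whose closure~$K(z)$ is the union of the chambers of this type. Following a general segment in this set, we see that any two of these chambers are connected by a sequence of adjacent chambers of the same type. By Lemma~\ref{lem:folds} and Proposition~\ref{prop:walls}, the vertices of~$\Poly_\eps(G,H)$ are therefore in bijection with the types of generic vectors, and the vertex of~$z$ has normal cone~$\Phi(K(z))$.

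For~$x \in \R^V$, let~$F(x)$ be the face of~$\Poly_\eps(G,H)$ on which~$\langle \cdot, \Phi(x) \rangle$ is maximal. Every non-empty face is of this form, as~$\Phi$ is surjective. As~$\Phi$ is injective, the vertex of~$z$ lies in~$F(x)$ if and only if~$x \in K(z)$, that is, $z \preceq x$. Lemma~\ref{lem:order}\,(i) and~(iv) now give
\[
F(x) \subseteq F(x') \iff x \preceq x'.
\]
Hence~$F$ induces an isomorphism from~$\PP(G,H)$ to the poset of non-empty faces. Finally, $F(x) = F(0)$ only for~$x = 0$. No non-zero linear form is thus constant on the polytope, which has dimension~$n$. \qed

\subsection{Special graphs (Proposition~\ref{prop:Minkowski} and Corollary~\ref{coro:graphs})}

\begin{proof}[Proof of Proposition~\ref{prop:Minkowski}]
The face of a Minkowski sum maximizing~$x$ is contained in the face maximizing~$x'$ if and only if the same holds in every summand. For the summands indexed by tubes, this is Condition~(1) of Definition~\ref{def:order}. Assume that it holds. For an edge~$ab$ with~$x_a < 0$ or~$x_b < 0$, the inclusion in~$\conv\{0,e_a,e_b\}$ follows from the signs alone. For an edge~$ab$ with~$x_a, x_b \ge 0$, it is equivalent to Condition~(2) for~$a$ and~$b$, taken in both orders. Since all blocks are cliques of~$G$, these are all the instances of Condition~(2).
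\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:graphs}]
We check admissibility. In~(i), the components of~$H$ are singletons, so the second requirement is void.

In a cograph, two non-adjacent vertices~$a,b$ have~$S_{ab} \ne \varnothing$ if and only if they lie in the same component. In~(ii), the second requirement thus says that such vertices are adjacent to all other vertices of their component. This means that the non-edges of each component form a matching.

In~(iii), either all sets~$S_{ab}$ are empty, and~$G$ is a disjoint union of complete graphs, or some~$S_{ab}$ is non-empty. In the latter case, admissibility forces~$R_{ab} = \varnothing$. Then~$G$ is connected and we are in case~(ii).

Conversely, all graphs listed in~(ii) and~(iii) satisfy the second requirement. They are also cographs, since the non-edges of a path on four vertices do not form a matching.
\end{proof}

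\subsection{Arbitrary pairs of graphs (Propositions~\ref{prop:sphere} and~\ref{prop:skeleton})}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
The cone~$K(x)$ lies in an orthant, so it is pointed. Definition~\ref{def:order} describes it by inequalities~$x'_u \le x'_v$, and whenever one of them is tight at~$x$, the reverse inequality is also on the list. The relative interior of~$K(x)$ therefore consists of the points where exactly the same inequalities are tight as at~$x$. These are the vectors with the same type as~$x$.

For~$x \ne 0$, the cone~$K(x)$ thus meets the unit sphere in a closed ball, and the interiors of these balls partition the sphere. By transitivity, the boundary of each ball is a union of smaller ones, and~$K(x') \subseteq K(x)$ if and only if~$x \preceq x'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
The function~$h_0$ of Section~\ref{subsec:proofRealization} is the support function of the Minkowski sum~$Q$ of the simplices~$\conv(\{0\} \cup \{-e_v \mid v \in t\})$ over all tubes~$t$. Its vertices are the points~$-\nu^C$. For a chamber~$C$, let~$g^C := -\sum e_u$, summed over all pairs~$(u,v)$ in a common block with~$x_u < x_v$ inside~$C$. Put~$p^C := -\nu^C + \eps g^C$. The vector~$\nu^C$ determines the sets~$\low_t$, hence the blocks, and~$g^C$ then determines the order on each block. So for small~$\eps$, we have~$p^C = p^{C'}$ if and only if~$C$ and~$C'$ have the same type.

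Let~$C, C'$ be adjacent chambers of different types, and let~$x$ lie in the relative interior of their wall. The vertices of~$Q$ maximizing~$x$ are~$-\nu^C$ and~$-\nu^{C'}$. Among the chambers~$D$ with a given~$\nu^D$, the number~$\langle g^D, x \rangle$ is maximal exactly when~$D$ orders each block by weakly increasing values of~$x$.

If~$\nu^C = \nu^{C'}$, the only tie of~$x$ lies within a block. Exactly two types are then optimal, those of~$C$ and~$C'$, and for small~$\eps$ the form~$x$ is maximal only at~$p^C$ and~$p^{C'}$.

If~$\nu^C \ne \nu^{C'}$, then~$x$ has no tie within a block of~$C$ or of~$C'$. For each of these two vertices of~$Q$, the optimal type is unique. Choose~$\theta = O(\eps)$ such that~$x + \theta(\nu^C - \nu^{C'})$ takes the same value at~$p^C$ and~$p^{C'}$. This form tends to~$x$ as~$\eps \to 0$, so for small~$\eps$ it is maximal only at these two points.

In both cases, $[p^C, p^{C'}]$ is an edge of~$\conv\{p^D\}$. Since every minimal element has a neighbor, all the points~$p^D$ are vertices.
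\end{proof}

\end{document}
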